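\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\mathrm e}
\newcommand{\De}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varphi}
\DeclareMathOperator{\var}{var}

\title[Decay of covariances in the pinned membrane model]
{A short proof of the decay of covariances in the $\delta$-pinned membrane model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bolthausen, Cipriani and Kurt showed that the membrane model with $\delta$-pinning has
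stretched-exponentially decaying covariances in dimensions $d\ge4$. We give a short,
self-contained proof, valid for every stretching exponent below one. It rests on two facts:
adding one pinned site changes the Green's function in an explicit way, and
$I-\frac12\Delta^2$ is a contraction of finite range. No Sobolev norms, stochastic domination
or percolation estimates are needed. In a supplement, the same method gives exponential decay,
uniformly in the volume, for all $d\ge2$.
\end{abstract}
\maketitle

\section{The model and main results}

The membrane model is a Gaussian random interface whose energy penalizes curvature; see
\cite{Sak03,Vel,Kurt} for background. Throughout, $N\ge2$ is an integer,
$V_N:=[-N/2,N/2]^d\cap\Z^d$, and $\|x\|$ is the $\ell^1$-norm of $x\in\Z^d$. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the scalar product and norm of $\ell^2(\Z^d)$,
and for $v:\Z^d\to\R$ we put
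\[
D_iv(x):=v(x+e_i)-v(x),\qquad
\Delta v(x):=\frac1{2d}\sum_{z:\,\|z-x\|=1}\big(v(z)-v(x)\big).
\]
Let $\Omega$ be the finite collection of all sets $A\subseteq\Z^d$ that contain
$\Z^d\setminus V_N$.

\begin{definition}
For $A\in\Omega$, the \emph{membrane model vanishing on $A$} is the probability measure
\[
P_A(\De\vr):=\frac1{Z_A}\,\e^{-\frac12\|\Delta\vr\|_2^2}
\prod_{x\notin A}\De\vr_x\prod_{x\in A}\delta_0(\De\vr_x).
\]
\end{definition}

This measure is centered Gaussian. Its covariance $G_A$ is the inverse of the matrix
$(\Delta^2(x,z))_{x,z\notin A}$, extended by zero to $\Z^d\times\Z^d$. For
$A=\Z^d\setminus V_N$ the correlations have long range: in the bulk they decay like
$\|x-y\|^{4-d}$ if $d\ge5$ \cite{Sak03}, and logarithmically if $d=4$ \cite{Kurt}. We are
interested in what happens when the field is rewarded for taking the value zero.

\begin{definition}
For $\eps>0$, the \emph{pinned membrane model} on $V_N$ is the probability measure
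\[
P_N^\eps(\De\vr):=\frac1{Z_N^\eps}\,\e^{-\frac12\|\Delta\vr\|_2^2}
\prod_{x\in V_N}\big(\De\vr_x+\eps\delta_0(\De\vr_x)\big)
\prod_{x\notin V_N}\delta_0(\De\vr_x).
\]
\end{definition}

Multiplying out the first product shows that $P_N^\eps=\sum_{A\in\Omega}\zeta(A)P_A$, with
weights $\zeta(A):=\eps^{|A\cap V_N|}Z_A/Z_N^\eps$. Let $\A$ be a random set with law $\zeta$,
and let $\E$ denote expectation over $\A$. Then
\begin{equation}\label{eq:mixture}
E_N^\eps[\vr_x\vr_y]=\E\,[G_\A(x,y)].
\end{equation}

The letters $c,C$ denote positive constants that depend only on $d$ and $\eps$ and may change
at each occurrence. Our aim is a simple proof of the following two theorems.

\begin{theorem}[Supercritical case]\label{thm:super}
Let $d\ge5$ and $\eps>0$. For all $N,x,y$,
\[
\big|E_N^\eps[\vr_x\vr_y]\big|\le C\e^{-c\|x-y\|}.
\]
In particular, for every $\alpha\in(0,1)$,
\[
\limsup_{\|x-y\|\to\infty}\ \limsup_{N\to\infty}\
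\big|E_N^\eps[\vr_x\vr_y]\big|\,\e^{\|x-y\|^\alpha}=0.
\]
\end{theorem}

\begin{theorem}[Critical case]\label{thm:crit}
Let $d=4$ and $\eps>0$. For all $N,x,y$,
\begin{equation}\label{eq:crit}
\big|E_N^\eps[\vr_x\vr_y]\big|\le C(\log N)^{7/4}
\exp\Big(-\frac{c\,\|x-y\|}{(\log N)^{5/2}}\Big).
\end{equation}
In particular, for every $\beta\in(0,1)$ and all $\lambda,\delta\in(0,1]$,
\[
\lim_{N\to\infty}\ \sup_{x,y\in V_N:\ \|x-y\|\ge\delta N^\lambda}
\big|E_N^\eps[\vr_x\vr_y]\big|\,\e^{\|x-y\|^\beta}=0.
\]
\end{theorem}

The two limit statements, for some $\alpha,\beta>0$ independent of $\eps$, are the main results
of Bolthausen, Cipriani and Kurt \cite{BCK16}. The same authors obtained exponential decay for
$d\ge5$ in \cite{BCK17}, by means of random weighted Sobolev norms and a percolation argument.
Schweiger \cite{Sch} proved exponential decay uniformly in $N$ for all $d\ge4$, using a
Hardy--Rellich inequality and a multiscale construction of cutoff functions. His decay rates
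have the presumably optimal dependence on $\eps$, which we do not recover.

All three papers first show that $G_A$ decays when the set $A$ is well spread out, and then
estimate the probability that $\A$ is not. We take the expectation first, so that the geometry
of $\A$ plays no role. Think of $G_A(\cdot,y)$ as the deflection of a plate that is fixed on $A$
and loaded at $y$. There are two steps.
\begin{enumerate}
\item For every $A$, the forces exerted by all the pins outside a ball around $y$ are controlled
by the deflection in the two outermost layers of that ball.
\item The deflection at a free site $x$ is $G_A(x,x)$ times the force that a pin added at $x$
would exert. Hence the mean square force at $x$ controls the mean square deflection at $x$.
\end{enumerate}
Together they give a geometric recursion for the tails of $x\mapsto\E[G_\A(x,y)^2]$.

Such a recursion is an instance of Widman's hole-filling argument \cite{Wid}. It was brought to
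this problem, for a fixed pinned set, in \cite{BCK16,BCK17}, following a suggestion of Maz'ya.
Formula \eqref{eq:mixture} and the facts in Section~\ref{sec:general} are standard, see
\cite{Vel,BCK16}. Finite-range polynomials in an operator are a familiar tool for the decay of
its inverse \cite{DMS}. The second step is in the spirit of Aizenman and Molchanov \cite{AM},
who bound moments of a Green's function by varying the environment at a single site.

If one adds a chain of pins instead of a single one, the method gives more.

\begin{theorem}[Uniform decay]\label{thm:all}
Let $d\ge2$ and $\eps>0$. Then $|E_N^\eps[\vr_x\vr_y]|\le C\e^{-c\|x-y\|}$ for all $N,x,y$.
\end{theorem}

For $d=2,3$, Sakagawa \cite{Sak18} showed that the free energy is positive. The decay of
covariances in these dimensions was left open in \cite{BCK17,Sch}, and we know of no earlier
proof.

The paper is organized as follows. Section~\ref{sec:general} proves the two standard facts we
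need, and Section~\ref{sec:main} proves Theorems~\ref{thm:super} and~\ref{thm:crit}.
Section~\ref{sec:all} is a supplement devoted to Theorem~\ref{thm:all}; nothing else depends
on it.

\section{General results on the membrane model}\label{sec:general}

Let $\widehat v(\theta):=\sum_xv(x)\e^{\mathrm i\theta\cdot x}$, and let $\int$ without limits
denote the average over $\theta\in[-\pi,\pi]^d$. On the Fourier side, $-\Delta$ is
multiplication by
\begin{equation}\label{eq:symbol}
\mu(\theta):=\frac1d\sum_{i=1}^d(1-\cos\theta_i),\qquad c|\theta|^2\le\mu(\theta)\le2.
\end{equation}
If $h$ has finite support, then $v:=G_Ah$ vanishes on $A$ and satisfies $\Delta^2v=h$ off $A$.
Therefore
\begin{equation}\label{eq:energy}
\var_{P_A}\langle h,\vr\rangle=\langle h,v\rangle=\|\Delta v\|_2^2.
\end{equation}

\begin{lemma}\label{lem:var}
Let $d\ge4$. For all $A\in\Omega$ and $x\in\Z^d$ we have $G_A(x,x)\le\gamma$, where $\gamma:=C$
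if $d\ge5$ and $\gamma:=C\log N$ if $d=4$.
\end{lemma}

\begin{proof}
Let $v:=G_A(\cdot,x)$. This function and its translate by $(N+1)e_1$ have disjoint supports, so
$\|v\|_2\le(N+1)\|D_1v\|_2$. Moreover
$\|D_1v\|_2^2\le2d\langle v,-\Delta v\rangle\le2d\|v\|_2\|\Delta v\|_2$. Hence
$N^{-2}\|v\|_2\le C\|\Delta v\|_2$. Fourier inversion, Cauchy--Schwarz and \eqref{eq:energy}
give
\[
v(x)^2\le\big(\|\Delta v\|_2^2+N^{-4}\|v\|_2^2\big)\int\frac1{\mu^2+N^{-4}}
\le C\,v(x)\int_0^{\pi\sqrt d}\frac{t^{d-1}\,\De t}{t^4+N^{-4}}.
\]
The last integral is at most $C$ if $d\ge5$, and at most $C\log N$ if $d=4$.
\end{proof}

All that we use about the law of the pinned set is the next identity.

\begin{lemma}\label{lem:weight}
For $A\in\Omega$ and $x\notin A$ we have
$\zeta(A)=\eps^{-1}\sqrt{2\pi G_A(x,x)}\;\zeta(A\cup\{x\})$.
\end{lemma}

\begin{proof}
The ratio $Z_{A\cup\{x\}}/Z_A$ is the density of $\vr_x$ at $0$ under $P_A$, which equals
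$(2\pi G_A(x,x))^{-1/2}$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

Fix $y\in\Z^d$. For $A\in\Omega$ define the deflection and the force by
\[
u_A:=G_A(\cdot,y),\qquad f_A:=\mathbf 1_{\{y\}}-\Delta^2u_A.
\]
Both have finite support, and by the definition of $G_A$,
\begin{equation}\label{eq:disjoint}
u_A=0\ \text{ on }A,\qquad f_A=0\ \text{ off }A.
\end{equation}
This includes the case $y\in A$, in which $u_A=0$ and $f_A=\mathbf 1_{\{y\}}$. By
\eqref{eq:symbol} and \eqref{eq:energy},
\begin{equation}\label{eq:total}
\sum_{x\ne y}f_A(x)^2\le\|\Delta^2u_A\|_2^2\le4\|\Delta u_A\|_2^2=4G_A(y,y).
\end{equation}

\subsection{Deterministic pinning}
The two lemmas of this subsection hold in every dimension and for every pinned set.

\begin{lemma}\label{lem:shell}
For all $A\in\Omega$ and all integers $k\ge1$,
\[
\sum_{x:\,\|x-y\|\ge k}f_A(x)^2\le4\sum_{x:\,k-2\le\|x-y\|<k}u_A(x)^2.
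\]
\end{lemma}

\begin{proof}
The operator $T:=I-\frac12\Delta^2$ is a contraction on $\ell^2(\Z^d)$, because
$|1-\mu^2/2|\le1$. Away from $y$ we have $Tu_A=u_A+\frac12f_A$, and $u_Af_A=0$ by
\eqref{eq:disjoint}. Since $T$ has range two, the values of $Tu_A$ on $\{\|x-y\|\ge k\}$ do not
change if we replace $u_A$ by zero on $\{\|x-y\|<k-2\}$. Thus
\[
\sum_{\|x-y\|\ge k}\Big(u_A(x)^2+\tfrac14f_A(x)^2\Big)
=\sum_{\|x-y\|\ge k}\big(Tu_A(x)\big)^2
\le\sum_{\|x-y\|\ge k-2}u_A(x)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:add}
If $A\subseteq A'$ belong to $\Omega$ and $x\in A'$, then
\[
u_A(x)=\sum_{z\in A'\setminus A}G_A(x,z)f_{A'}(z).
\]
\end{lemma}

\begin{proof}
The function $v:=u_A-u_{A'}$ vanishes on $A$, and off $A$ it satisfies
$\Delta^2v=f_{A'}-f_A=f_{A'}$. Hence $v=G_Af_{A'}$. Evaluate this at $x$ and use
\eqref{eq:disjoint} for $A'$.
\end{proof}

\subsection{Random pinning}
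Let $d\ge4$, take $\gamma$ from Lemma~\ref{lem:var}, and set
\[
\kappa:=\frac{\eps}{4\sqrt{2\pi}\,\gamma^{5/2}}.
\]

\begin{lemma}\label{lem:key}
For every $x\in\Z^d$ we have $4\kappa\,\E[u_\A(x)^2]\le\E[f_\A(x)^2]$.
\end{lemma}

\begin{proof}
If $x\in A$ then $u_A(x)=0$. Otherwise $u_A(x)=G_A(x,x)f_{A\cup\{x\}}(x)$ by
Lemma~\ref{lem:add}. The map $A\mapsto A\cup\{x\}$ is injective on the sets not containing $x$,
so Lemmas~\ref{lem:weight} and~\ref{lem:var} yield
\[
\E[u_\A(x)^2]
=\frac{\sqrt{2\pi}}\eps\sum_{A\not\ni x}G_A(x,x)^{5/2}\,\zeta(A\cup\{x\})\,f_{A\cup\{x\}}(x)^2
\le\frac1{4\kappa}\,\E[f_\A(x)^2].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:super} and~\ref{thm:crit}]
Put $S_k:=\sum_{x:\,\|x-y\|\ge k}\E[u_\A(x)^2]$. Lemma~\ref{lem:key} and \eqref{eq:total} give
$S_1\le\gamma/\kappa$. Lemmas~\ref{lem:key} and~\ref{lem:shell} give
$\kappa S_k\le S_{k-2}-S_k$, that is,
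\[
S_k\le(1+\kappa)^{-1}S_{k-2},\qquad k\ge1.
\]
If $\|x-y\|=k\ge1$, then by \eqref{eq:mixture} and Jensen's inequality
\[
\big|E_N^\eps[\vr_x\vr_y]\big|^2\le S_k\le(1+\kappa)^{-\lfloor(k-1)/2\rfloor}S_1
\le\gamma\,(1+\kappa^{-1})(1+\kappa)^{-k/2}.
\]
The case $x=y$ is covered by Lemma~\ref{lem:var}.

For $d\ge5$, neither $\gamma$ nor $\kappa$ depends on $N$, and Theorem~\ref{thm:super} follows.
For $d=4$ we have $\gamma=C\log N$ and $\kappa=c(\log N)^{-5/2}$, which gives \eqref{eq:crit}.
Finally, if $k\ge\delta N^\lambda$ then $\log N\le\lambda^{-1}\log(k/\delta)$. So for every
$\beta<1$ the right-hand side of \eqref{eq:crit} is $o(\e^{-k^\beta})$ as $N\to\infty$,
uniformly in such $k$. This completes the proof of both theorems.
\end{proof}

\section{Supplement: uniform decay in dimensions $d\ge2$}\label{sec:all}

For $d\le4$ the constant in Lemma~\ref{lem:key} has to be freed of its dependence on $N$. The
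variance $G_A(x,x)$ is large only when there are few pins near $x$, and in that case there are
many ways of adding some. We add them along a chain of cubes, as was done to estimate the
probability of unpinned regions in \cite{DV,IV,BV,Sch}.

Let $d\ge2$ and $K:=\{0,e_1,\dots,e_d\}$. Call $a\in\Z^d$ an \emph{anchor} of $A$ if
$a+K\subseteq A$. Under $P_A$ the field and its gradient vanish at an anchor, as they do at the
interior pinned points used in \cite{BCK16}. Every $A\in\Omega$ has anchors outside $V_N$.

\begin{lemma}\label{lem:anchor}
If $A\in\Omega$ has an anchor $a$ with $\|x-a\|\le R$, where $R\ge1$, then
\[
G_A(x,x)\le CR^3\qquad\text{and}\qquad\zeta(A)\le CR^{3/2}\,\zeta\big(A\cup(x+K)\big).
\]
\end{lemma}

\begin{proof}
In \eqref{eq:energy}, Cauchy--Schwarz gives
$\langle h,v\rangle^2\le\|\Delta v\|_2^2\int|\widehat h|^2\mu^{-2}$. Hence
$\var_{P_A}\langle h,\vr\rangle\le\int|\widehat h|^2\mu^{-2}$. Let $s:=1/(d+1)$, let
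$\|z-a\|\le R$, and choose $h$ such that $\langle h,\vr\rangle=D_i\vr_z-D_i\vr_a$. Then
\[
|\widehat h(\theta)|^2\le|\theta|^2\min\{4,R^2|\theta|^2\}\le4R^s|\theta|^{2+s}.
\]
Since $D_i\vr_a=0$ and $|\theta|^{s-2}$ is integrable for $d\ge2$, we obtain
\begin{equation}\label{eq:grad}
\var_{P_A}(D_i\vr_z)\le CR^s.
\end{equation}
Summing gradients along a shortest path from $a$ to $x$ gives
$G_A(x,x)\le CR^{2+s}\le CR^3$.

Now add $x,x+e_1,\dots,x+e_d$ to $A$, in this order, skipping sites that are already present.
The point $a$ remains an anchor, so \eqref{eq:grad} holds at each stage. Once $x$ is pinned,
$\vr_{x+e_i}=D_i\vr_x$ has variance at most $CR^s$. By Lemma~\ref{lem:weight}, the ratio
$\zeta(A)/\zeta(A\cup(x+K))$ is at most $CR^{1+s/2}R^{ds/2}=CR^{3/2}$.
\end{proof}

The next lemma replaces Lemma~\ref{lem:key}. Its proof uses that $3/2<d$.

\begin{lemma}\label{lem:chain}
There is $c_0=c_0(d,\eps)>0$ such that for all $x\in\Z^d$,
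\[
\E[u_\A(x)^2]\le C\sum_{z\in\Z^d}\e^{-c_0\|z-x\|}\,\E[f_\A(z)^2].
\]
\end{lemma}

\begin{proof}
Let $\Omega_r$ consist of those $A\in\Omega$ whose nearest anchor to $x$ is at distance $r$. On
$\Omega_0$ we have $u_A(x)=0$, so fix $r\ge1$. Let $L\ge1$ be an integer to be chosen later;
until then, constants do not depend on $L$. Put
\[
n:=\Big\lfloor\frac r{(d+2)L}\Big\rfloor,\qquad
Q_j:=x+2jLe_1+\{0,\dots,L-1\}^d\quad(0\le j\le n).
\]
The sets $Q_j+K$ are pairwise disjoint, and all points of $Q_1,\dots,Q_n$ are at distance less
than $r$ from $x$. Given $A\in\Omega_r$ and one of the $L^{dn}$ tuples
$(z_1,\dots,z_n)\in Q_1\times\dots\times Q_n$, set
\[
z_0:=x,\qquad B:=\bigcup_{j=0}^n(z_j+K),\qquad A':=A\cup B.
\]

\emph{Deflection.} The set $B$ has at most $Cr$ points, all within distance $r$ of $x$. For
$z\in B$, Lemma~\ref{lem:anchor} gives $G_A(x,z)^2\le G_A(x,x)G_A(z,z)\le Cr^6$. By
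Lemma~\ref{lem:add} and Cauchy--Schwarz,
\begin{equation}\label{eq:defl}
u_A(x)^2\le Cr^7\sum_{\|z-x\|\le r}f_{A'}(z)^2.
\end{equation}

\emph{Weight.} Add the sets $z_j+K$ one after another. At step $j\ge1$ the point $z_{j-1}$ is an
anchor, and $\|z_j-z_{j-1}\|\le(d+2)L$. Thus, by Lemma~\ref{lem:anchor},
\begin{equation}\label{eq:cost}
\zeta(A)\le Cr^{3/2}(CL^{3/2})^n\,\zeta(A').
\end{equation}

\emph{Multiplicity.} Each $A'$ arises from at most $C^{n+1}$ choices of $(A,z_1,\dots,z_n)$.
Indeed, for $1\le j\le n$ let $a_j$ be the lexicographically first anchor of $A'$ in $Q_j$; one
exists because $z_j$ is an anchor. As $A\in\Omega_r$, the point $a_j$ is not an anchor of $A$.
So $a_j+K$ meets $B$, and by disjointness it meets $z_j+K$. This leaves at most $(d+1)^2$
possibilities for $z_j$. Once $B$ is known, there are at most $2^{|B|}=2^{(d+1)(n+1)}$
possibilities for $A$.

Multiply \eqref{eq:defl} by \eqref{eq:cost}, sum over $(A,z_1,\dots,z_n)$, and divide by
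$L^{dn}$. For some $C_0=C_0(d,\eps)$ this gives
\[
\sum_{A\in\Omega_r}\zeta(A)\,u_A(x)^2
\le Cr^9\big(C_0L^{3/2-d}\big)^n\sum_{\|z-x\|\le r}\E[f_\A(z)^2].
\]
Choose $L=L(d,\eps)$ such that $C_0L^{3/2-d}\le1/2$. Then $r^92^{-n}\le C\e^{-c_0r}$ for some
$c_0>0$, and summing over $r$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $1<q\le\e^{c_0/2}$ consider the finite sums
\[
U:=\sum_xq^{\|x-y\|}\,\E[u_\A(x)^2],\qquad F:=\sum_xq^{\|x-y\|}\,\E[f_\A(x)^2].
\]
Lemma~\ref{lem:chain} and the triangle inequality give $U\le C_1F$, where $C_1=C_1(d,\eps)$ does
not depend on $q$. Next, multiply the inequality of Lemma~\ref{lem:shell} by $q^k-q^{k-1}$, sum
over $k\ge1$ and take expectations. The result is
\[
F-\E\big[\|f_\A\|_2^2\big]\le4(q^2-1)U.
\]
Since $f_A(y)\in\{0,1\}$, it follows from \eqref{eq:total} that
$\E[\|f_\A\|_2^2]\le1+4\E[u_\A(y)]\le1+4\sqrt U$. Fix $q=q(d,\eps)$ so close to $1$ that
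$4C_1(q^2-1)\le1/2$. Then $U\le2C_1(1+4\sqrt U)$, and hence $U\le C$. By \eqref{eq:mixture},
\[
\big|E_N^\eps[\vr_x\vr_y]\big|^2\le\E[u_\A(x)^2]\le Cq^{-\|x-y\|}.\qedhere
\]
\end{proof}

\end{document}
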